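\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dimension-free local approximation]{Dimension-free estimates for vector-valued local approximation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Sobolev functions from $\R^n$ to a Banach space $Y$ of martingale cotype $q$ satisfy a local polynomial approximation estimate whose constant depends neither on $n$ nor on the norm that defines the balls of $\R^n$. Earlier estimates of Hyt\"onen--Naor and Hyt\"onen--Merikoski lose a power of $n$. Conversely, the estimate for Lipschitz functions alone forces martingale cotype $q$, which answers a question of Hyt\"onen and Naor. We also prove that for $K$-convex $Y$ and $1<p<\infty$, the Besov norm of smoothness $s$ is equivalent to $n^{s/2}$ times the Euclidean local approximation norm, uniformly in $n$.
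\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(Y,\|\cdot\|_Y)$ be a nonzero real Banach space and let $q\in[2,\infty)$. The space has \emph{martingale cotype $q$} if all $Y$-valued martingales $(Z_j)$ satisfy
\[
\sum_j\E\|Z_{j+1}-Z_j\|_Y^q\le \m^q\sup_j\E\|Z_j\|_Y^q
\]
for some finite $\m$. We reserve the symbol $\m=\m(q,Y)$ for the least such constant. Pisier \cite{Pi75} showed that this property is equivalent to the existence of an equivalent norm with modulus of convexity of power type $q$.

Bates, Johnson, Lindenstrauss, Preiss and Schechtman \cite{BJLPS} discovered that uniform convexity governs the affine approximation of Lipschitz maps on balls of definite size. The quantitative theory in \cite{HLN,HN} rests on vector-valued forms of an inequality of Dorronsoro \cite{Do}. If $B$ is the unit ball of a norm on $\R^n$ and $f:\R^n\to Y$ is compactly supported and $1$-Lipschitz for this norm, then Hyt\"onen and Naor \cite[Theorem 5]{HN} proved that
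\begin{equation}\label{HN}
\int_{\R^n}\int_0^\infty\inf_{\deg P\le1}\frac1{|tB|}\int_{x+tB}\|f(y)-P(y)\|_Y^q\,dy\,\frac{dt\,dx}{t^{q+1}}\le C^q|\operatorname{supp}f|.
\end{equation}
Their constant $C$ is $n^{1/4}\m$ times a geometric parameter of $B$ which is bounded from below.

Hyt\"onen and Merikoski \cite{HM} treated polynomials of any degree on Euclidean balls. They identified the local approximation spaces with Besov spaces, with a polynomial gap in $n$ between the upper and lower estimates. They also characterized martingale cotype $q$ by the embedding of $W^{k,q}$ into a local approximation space, with a constant of order $\sqrt n\,\m$. Whether the weaker estimate \eqref{HN} implies martingale cotype $q$ was left open in both papers (cf.\ \cite[Remark 3]{HM}). Later, Xu \cite{Xu20} obtained dimension-free Littlewood--Paley--Stein inequalities for the time derivatives of the heat semigroup. These do not control the Taylor remainder, which involves spatial derivatives in a random direction drawn from $B$.

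Our main result, Theorem \ref{main}, removes the dependence on both $n$ and $B$, for polynomials of every degree, and shows that \eqref{HN} does characterize martingale cotype $q$. Theorem \ref{besov} closes the gap between the Besov and local approximation norms for $K$-convex targets.

The new ingredient is a dimension-free bound for the derivatives of the heat semigroup in a log-concave random direction $X$ (Proposition \ref{smoothing}). To prove it, we dominate $X$ by a series of Gaussian vectors with random covariances, and sum the series using the cotype of $Y$. The law of $X$ enters only through the least constant $\psi(X)$ in the scalar Poincar\'e inequality
\[
\Var u(X)\le\psi(X)^2\,\E|\nabla u(X)|^2 .
\]
This constant is bounded by the recent solution of the Kannan--Lov\'asz--Simonovits conjecture \cite[Theorem 1.1]{BKL}, which builds on a criterion of Song and Zhang; see also \cite{BK}.

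\begin{theorem}[Bizeul--Klartag--Lehec]\label{KLS}
There is an absolute constant $C$ such that $\psi(X)\le C$ for every isotropic log-concave random vector $X$, in every dimension.
\end{theorem}

\subsection{Notations}

A random vector $X$ in $\R^n$ is \emph{log-concave} if it has a log-concave density. It is \emph{isotropic} if it is centred and has covariance $I$; in that case $\psi(X)\ge1$. The letters $G,G'$ denote standard Gaussian vectors in $\R^n$, independent of each other and of all other random objects.

Throughout, $1<p<\infty$, and $\|\cdot\|$ is the norm of $L^p=L^p(\R^n;Y)$ or the operator norm on this space. For a random element $F$ of $L^p$ we put $\nn{F}:=(\E\|F\|^p)^{1/p}$. For $1\le q<\infty$, the norm of $L^q((0,\infty),dt/t)$ is denoted by $\|\cdot\|_*$. We use the commuting operators
\[
\tau_yf:=f(\cdot+y),\qquad D_y:=y\cdot\nabla,\qquad T_t:=e^{t\Delta}=\E\,\tau_{\sqrt{2t}\,G}.
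\]
For $s>0$ and an integer $M>s/2$, the homogeneous Besov norm is
\[
[f]_{B^{sM}_{pq}}:=\|t^{-s/2}a_M(t)\|_*,\qquad a_M(t):=\|t^M\Delta^MT_tf\|.
\]
For a log-concave $X$ and an integer $N\ge0$, the local approximation norm is
\begin{gather*}
[f]_{A^{sN}_{pq}(X)}:=\|t^{-s}\cE_N(f,t)\|_*,\\
\cE_N(f,t):=\Big(\int_{\R^n}\inf_{\deg P\le N}\E\|f(x+tX)-P(X)\|_Y^p\,dx\Big)^{1/p},
\end{gather*}
where $P$ runs over $Y$-valued polynomials. If $X$ is uniform on $B$, the left side of \eqref{HN} is $[f]^q_{A^{11}_{qq}(X)}$. If $X$ is uniform on the Euclidean unit ball, we write simply $[f]_{A^{sN}_{pq}}$; this is the norm of \cite{HM}.

The constants implied by $\lesssim$ and $\asymp$ are absolute, apart from the parameters shown as subscripts or named in the text.

\subsection{Results}

Recall that $Y$ is \emph{$K$-convex} if and only if it does not contain the spaces $\ell_1^m$ uniformly \cite{Pi82}. Every space of finite martingale cotype is $K$-convex. The following theorem is proved in Section \ref{secbesov}.

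\begin{theorem}\label{besov}
Let $1<p<\infty$, $1\le q<\infty$, $s>0$, $M>s/2$ and $N>s-1$. If $Y$ is $K$-convex, then for all $n$ and all $f\in L^p(\R^n;Y)$,
\begin{equation}\label{equiv}
[f]_{B^{sM}_{pq}}\asymp_{s,M,N,p,Y}n^{s/2}[f]_{A^{sN}_{pq}}.
\end{equation}
Moreover, $[f]_{A^{sN}_{pq}(X)}\lesssim_{s,M,N,p,Y}[f]_{B^{sM}_{pq}}$ for every isotropic log-concave $X$. Conversely, if \eqref{equiv} holds for one choice of the parameters with $s<1$, then $Y$ is $K$-convex.
\end{theorem}

\begin{remark}
For arbitrary $Y$, \cite[Theorem 2]{HM} places the ratio $[f]_{B^{sM}_{pq}}/[f]_{A^{sN}_{pq}}$ between constant multiples of $1$ and $n^{(M+N+s+1)/2}$.
\end{remark}

In Section \ref{secsobolev} we turn to Sobolev functions and prove the main theorem.

\begin{theorem}\label{main}
Let $Y$ be a Banach space, let $q\in[2,\infty)$, and let $1\le k\le N$ be integers. The following are equivalent.
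\begin{enumerate}
\item[(a)] $Y$ has martingale cotype $q$.
\item[(b)] There is a constant $\mathfrak a$ such that, for every $n$, every centred log-concave $X$ in $\R^n$ and every $f\in W^{k,q}(\R^n;Y)$,
\[
[f]_{A^{kN}_{qq}(X)}\le\mathfrak a\,\big(\E\|D_X^kf\|_{L^q}^q\big)^{1/q}.
\]
\item[(c)] For some $n$ and some log-concave $X$ in $\R^n$, there is a constant $C$ such that all smooth $f:\R^n\to Y$ supported in the Euclidean unit ball satisfy
\[
[f]_{A^{kN}_{qq}(X)}\le C\max_{|\alpha|=k}\|\partial^\alpha f\|_{L^\infty}.
\]
\end{enumerate}
The best constant in \emph{(b)} satisfies $\m\lesssim_{k,N}\mathfrak a\lesssim_k\m\,(1+\log\m)^{1/q}$.
\end{theorem}

\begin{remark}
Take $k=N=1$ and $X$ uniform on $B$. Then (b) gives \eqref{HN} with $C\lesssim\m(1+\log\m)^{1/q}$ for every finite-dimensional normed space, and (c)$\Rightarrow$(a) answers the question of Hyt\"onen and Naor. An application to affine approximation is given in Corollary \ref{local}.
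\end{remark}

\begin{remark}
On the Euclidean unit ball, $(\E|X^\alpha|^q)^{1/q}\lesssim_{k,q}n^{-k/2}$ for $|\alpha|=k$. Hence
\[
[f]_{A^{kN}_{qq}}\lesssim_{k,q}n^{-k/2}\,\m\,(1+\log\m)^{1/q}\sum_{|\alpha|=k}\|\partial^\alpha f\|_{L^q},
\]
where \cite[Corollary 15]{HM} has the factor $\sqrt n\,\m$. The order $n^{-k/2}$ is optimal: apply \eqref{equiv} to $\varphi(x/R)\cos x_1$ with $\varphi\in C_c^\infty(\R^n;Y)$ and $R\to\infty$.
\end{remark}

\begin{remark}
Theorem \ref{KLS} is at present available in preprint form, so we keep track of $\psi(X)$ in the proofs. It is not needed for Euclidean balls \cite{Bo} or cubes, where the bound on $\psi$ is classical, and so it is not needed for \eqref{equiv}. It is also not used in (c)$\Rightarrow$(a). If it is replaced by Klartag's bound $\psi(X)\lesssim\sqrt{\log n}$ \cite{Kl}, then Proposition \ref{suff} gives the inequality in (b) with a constant $\lesssim_k\m(1+\log\m+\log\log n)^{1/q}$ for $n\ge3$.
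\end{remark}

\section{Preliminaries}

This section collects the known results used below. We begin with three facts about Gaussian and log-concave vectors; see \cite[Theorem 2.2]{Pi86}, \cite{Ca} and \cite[Theorem 2.4.6]{BGVV}, respectively.

\begin{lemma}\label{tools}
\emph{(i) (Maurey--Pisier.)} Let $F$ map $\R^n$ to a Banach space with a continuous seminorm $\nu$. Assume that $F$ is $C^1$ with a derivative of polynomial growth, or that $F$ is Lipschitz and the target is finite-dimensional. Then
\[
\E\nu\big(F(G)-\E F(G)\big)\le\tfrac\pi2\,\E\nu\big(F'(G)G'\big).
\]

\emph{(ii) (Caffarelli.)} A probability measure of the form $\rho(v)e^{-|v-w|^2/2\lambda^2}dv$, with $\rho$ log-concave, is the law of $\Phi(G)$ for a $\lambda$-Lipschitz map $\Phi:\R^n\to\R^n$.

\emph{(iii) (Borell.)} If $X$ is log-concave, $\nu$ is a seminorm and $r\ge1$, then $(\E\nu(X)^r)^{1/r}\lesssim r\,\E\nu(X)$.
\end{lemma}

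A seminorm $\nu$ has \emph{cotype $r\in[2,\infty)$ with constant $c\ge1$} if
\[
\sum_i\nu(x_i)^r\le c^r\,\E\nu\Big(\sum_i\varepsilon_ix_i\Big)^r
\]
for all finite families $(x_i)$, where the $\varepsilon_i$ are independent random signs. By Fubini's theorem, $L^q(\R^n;Y)$ has the same martingale cotype $q$ constant $\m$ as $Y$. In particular it has cotype $q$ with constant $\m$.

Suppose that $Y$ is $K$-convex. Then $Y^*$ is $K$-convex, and $L^p(\R^n;Y)$ has finite cotype, with exponent and constant depending only on $p$ and $Y$. Moreover, the Gaussian projection $F(G)\mapsto\sum_iG_i\E[G_iF(G)]$ is bounded on $p$-integrable $Y$-valued random variables, uniformly in $n$. See \cite[Chapter 7]{HNVW} for these facts.

If $h=T_tg$ with $g\in L^p$ and $t>0$, then $y\mapsto\tau_yh$ is a smooth $L^p$-valued function with bounded derivatives. The Landau--Kolmogorov inequality on the line, applied to $u\mapsto\langle\tau_{uy}h,h^*\rangle$ for $h^*\in(L^p)^*$, gives
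\begin{equation}\label{LK}
\|D_y^jh\|\lesssim_l\|D_y^ih\|^{\frac{l-j}{l-i}}\|D_y^lh\|^{\frac{j-i}{l-i}},\qquad0\le i<j<l.
\end{equation}
From \cite[Lemma 9]{HM} we take the estimate
\begin{equation}\label{raise}
[f]_{B^{sM}_{pq}}\lesssim_{s,M}[f]_{B^{s,M+1}_{pq}},\qquad f\in L^p,\quad M>s/2.
\end{equation}

The second inequality of the next lemma is due to Hyt\"onen and Naor \cite[Lemma 24]{HN}. We include the argument because we also need its intermediate step.

\begin{lemma}\label{rota}
Let $Y$ have martingale cotype $q$, let $p=q$, and let $u\in L^q$. For $0\le s_0<\dots<s_J$ and $\alpha>1$,
\begin{gather}
\sum_{j=1}^J\E\big\|\tau_{\sqrt{2(s_j-s_{j-1})}\,G}T_{s_{j-1}}u-T_{s_j}u\big\|^q\le\m^q\|u\|^q,\label{rota1}\\
\int_0^\infty\|(T_t-T_{\alpha t})u\|^q\,\frac{dt}t\le\m^q\|u\|^q\log\alpha.\label{rota2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\xi_j$ be independent, with the law of $\sqrt{2(s_j-s_{j-1})}\,G$. The sequence $\tau_{\xi_{j+1}+\dots+\xi_J}T_{s_j}u$, for $j=J,J-1,\dots,0$, is an $L^q$-valued martingale bounded by $\|u\|$. Since translations are isometries, this gives \eqref{rota1}. Next,
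\[
T_{s_{j-1}}\E\,\tau_{-\xi_j}\big(\tau_{\xi_j}T_{s_{j-1}}u-T_{s_j}u\big)=(T_{2s_{j-1}}-T_{2s_j})u.
\]
Hence $\sum_{j\in\mathbb Z}\|(T_{\alpha^jt}-T_{\alpha^{j+1}t})u\|^q\le\m^q\|u\|^q$ for every $t$. Integration over $[1,\alpha]$ against $dt/t$ gives \eqref{rota2}.
\end{proof}

\section{Log-concave Vectors and Gaussian Vectors}

In this section we compare a log-concave vector with Gaussian vectors whose covariances are random. Inequalities between symmetric matrices refer to the positive semidefinite order. Given a seminorm $\nu$ on $\R^n$, an exponent $r\ge1$ and a bounded random matrix $Q\ge0$, put
\[
\ell(Q):=\big(\E\nu(Q^{1/2}G)^r\big)^{1/r}.
\]
Conditionally on $Q$ and $\tilde Q$, the vector $(Q+\tilde Q)^{1/2}G$ has the law of $Q^{1/2}G+\tilde Q^{1/2}G'$. Jensen's and Minkowski's inequalities therefore give
\begin{equation}\label{ideal}
\ell(Q)\le\ell(Q+\tilde Q)\le\ell(Q)+\ell(\tilde Q).
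\end{equation}

The proof of the first lemma conditions alternately on $X$ and on a noisy copy of $X$. The decay of variances under this procedure is known from the study of the proximal sampler and of data processing inequalities \cite{CCSW,KO}.

\begin{lemma}\label{mixture}
Let $X$ be isotropic and log-concave. There are random matrices $Q_j$, $j\ge0$, with $0\le Q_j\le I$ and $\E Q_j\le2^{-j}I$, such that every seminorm $\nu$ on $\R^n$ satisfies
\[
\E\nu(X)\le\pi\,\psi(X)\sum_{j=0}^\infty\E\nu(Q_j^{1/2}G).
\]
\end{lemma}

\begin{proof}
Let $\lambda=2\psi(X)\ge2$. Put $V_j=X$ for even $j$ and $V_j=X+\lambda G'$ for odd $j$. The conditional law $\mu_{j,w}$ of $V_j$ given $V_{j+1}=w$ has the form in Lemma \ref{tools}(ii). Indeed, $\rho$ is a multiple of the density of $X$ for even $j$, and is constant for odd $j$. By the Gaussian Poincar\'e inequality, every $1$-Lipschitz function thus has variance at most $\lambda^2$ under $\mu_{j,w}$.

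Define smooth maps $F_j:\R^n\to\R^n$ and random matrices $Q_j$ by
\[
F_0(w)=w,\qquad F_{j+1}(w)=\int F_j\,d\mu_{j,w},\qquad Q_j=F_j'(V_j)F_j'(V_j)^*.
\]
Fix a unit vector $\theta$ and let $u_j=\theta\cdot F_j$. Differentiation under the integral shows that $\nabla u_{j+1}(w)$ is $\lambda^{-2}$ times the covariance of $u_j(v)$ and $v$ under $\mu_{j,w}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{grad}
|\nabla u_{j+1}(w)|^2\le\lambda^{-2}\Var_{\mu_{j,w}}(u_j).
\end{equation}
Inductively, every $u_j$ is $1$-Lipschitz. Since $\theta\cdot Q_j\theta=|\nabla u_j(V_j)|^2$, we get $Q_j\le I$.

The variables $u_j(V_j)$ are centred. Their variances $v_j$ are nonincreasing, with $v_0=1$. Averaging \eqref{grad} gives $\E\,\theta\cdot Q_{j+1}\theta\le\lambda^{-2}v_j$. For odd $j$ we have $V_{j+1}=X$, so the Poincar\'e inequality gives $v_{j+1}\le v_j/4$. Thus $v_j\le2^{1-j}$ and $\E Q_{j+1}\le2^{-j-1}I$ for all $j\ge0$. It also follows that $F_j(V_j)\to0$ in mean square, whence
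\[
\E\nu(X)\le\sum_{j=0}^\infty\E\nu\big(F_j(V_j)-F_{j+1}(V_{j+1})\big).
\]
Fix $j$ and $w$, and write $\mu_{j,w}$ as the law of $\Phi(G')$ with $\Phi$ $\lambda$-Lipschitz. We apply Lemma \ref{tools}(i) to $F_j\circ\Phi$, and then \eqref{ideal} together with $\Phi'\Phi'^*\le\lambda^2I$. This yields
\[
\int\nu\big(F_j(v)-F_{j+1}(w)\big)\,d\mu_{j,w}(v)\le\frac{\pi\lambda}2\int\E\nu\big(F_j'(v)G\big)\,d\mu_{j,w}(v).
\]
Averaging over $w=V_{j+1}$ finishes the proof.
\end{proof}

To sum the series, we must gain from the smallness of $\E Q_j$, although $Q_j$ itself may always have norm one. Finite cotype provides this gain.

\begin{lemma}\label{cotype}
Let $\nu$ be a seminorm on $\R^n$ of cotype $r$ with constant $c$. If $0\le Q\le I$ and $\E Q\le\delta I$, where $0<\delta\le1$, then
\[
\E\nu(Q^{1/2}G)\lesssim c^2r^2\delta^{1/r}\,\E\nu(G).
\]
\end{lemma}

\begin{proof}
We use $\ell$ with the exponent $r$. Let $H$ be the least constant such that $\ell(Q)\le H\delta^{1/r}$ for all $Q$ and $\delta$ as in the statement. It is finite, because
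\[
\E|Q^{1/2}G|^r\le\E\big[|G|^{r-2}\,G\cdot QG\big]\le\delta\,\E|G|^r.
\]
Fix $Q$ and $\delta$. Let $m=\lfloor1/\delta\rfloor\ge1/(2\delta)$, and let $S=Q^{(1)}+\dots+Q^{(m)}$ be a sum of independent copies of $Q$. The vector $S^{1/2}G$ has the law of a sum of $m$ independent copies of the symmetric vector $Q^{1/2}G$. By cotype,
\begin{equation}\label{copies}
\ell(Q)\le cm^{-1/r}\ell(S)\le2c\,\delta^{1/r}\ell(S).
\end{equation}

We claim that for every integer $l\ge1$,
\begin{equation}\label{moments}
\E S^{2l}\le(2l+2)^{2l}I.
\end{equation}
Let $\mathcal H_l$ be the span of the square integrable random vectors that depend on at most $l$ of the $Q^{(i)}$, and let $\E_i$ denote integration in $Q^{(i)}$. The Hoeffding decomposition gives $\sum_i\E|u-\E_iu|^2\le l\,\E|u|^2$ for $u\in\mathcal H_l$. As $\E_iu$ is independent of $Q^{(i)}$,
\[
\E\,u\cdot Su\le\sum_{i=1}^m\big(2\delta\,\E|\E_iu|^2+2\,\E|u-\E_iu|^2\big)\le(2l+2)\,\E|u|^2.
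\]
Since $S\ge0$, it follows that $\E\,v\cdot Su\le(2l+2)(\E|u|^2\,\E|v|^2)^{1/2}$ for $u,v\in\mathcal H_l$. For $\theta\in\R^n$ and $1\le i\le l$ we may take $u=S^{i-1}\theta$ and $v=S^i\theta$. This gives $\E|S^i\theta|^2\le(2l+2)^2\E|S^{i-1}\theta|^2$, and \eqref{moments} follows.

Take $l=\lceil r/2\rceil$, so that $2l+2\le3r$. For $a\ge3r$, the spectral projection $1_{(a,\infty)}(S)\le(S/a)^{2l}$ has expectation at most $(3r/a)^rI$. Hence $\ell(1_{(a,\infty)}(S))\le3rH/a$. Moreover,
\[
S\le aI+\sum_{i\ge0}4^{i+1}a\,1_{(4^ia,\infty)}(S),
\]
where the sum is finite because $S\le mI$. By \eqref{ideal},
\[
\ell(S)\le\sqrt a\,\ell(I)+12rH/\sqrt a.
\]
We insert this in \eqref{copies} with $\sqrt a=48cr$ and take the supremum over $Q$ and $\delta$. The result is $H\le96c^2r\,\ell(I)+H/2$. Finally, $\ell(I)\lesssim r\,\E\nu(G)$ by Lemma \ref{tools}(iii).
\end{proof}

\begin{remark}
The two lemmata and Theorem \ref{KLS} show that $\E\nu(X)\lesssim c^2r^3\,\E\nu(G)$ for every isotropic log-concave $X$. For arbitrary norms, the comparison of Eldan and Lehec \cite{EL} holds with the factor $\sqrt{\log n}$, which is optimal in that generality; see \cite{Bi}.
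\end{remark}

\section{Directional Derivatives of the Heat Semigroup}

Let $X$ be isotropic and log-concave. The aim of this section is to bound
\[
\Lambda_d:=\sup_{\|g\|\le1}\nn{D_X^dT_1g},\qquad d\ge1,
\]
independently of $n$. Dilation and the identity $\Delta=\E D_X^2$ give
\begin{equation}\label{scale}
\nn{D_X^dT_tg}\le\Lambda_dt^{-d/2}\|g\|,\qquad\|t\Delta T_t\|\le\Lambda_2.
\end{equation}
Differentiating the heat kernel gives $\|D_y^dT_1\|\lesssim_d|y|^d$. So by Lemma \ref{tools}(iii), for every $Y$,
\begin{equation}\label{trivial}
\Lambda_d\lesssim_d(p\sqrt n)^d.
\end{equation}
We first treat one derivative in a Gaussian direction. Put
\[
\gamma_0:=\sup_{\|g\|\le1}\E\|D_GT_1g\|<\infty,\qquad\gamma:=\max\{1,\gamma_0\}.
\]

\begin{lemma}\label{first}
If $Y$ is $K$-convex, then $\gamma\lesssim_{p,Y}1$. If $Y$ has martingale cotype $q$ and $p=q$, then $\gamma\lesssim(6\m)^{q/2}$.
\end{lemma}

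\begin{proof}
By Gaussian integration by parts, the Gaussian projection of $\tau_{\sqrt2G}g$ is $\sqrt2D_GT_1g$. This and Fubini's theorem give the first claim.

For the second, let $J=\lceil(6\m)^q\rceil$ and $\epsilon=\sqrt{2/J}$. Use \eqref{rota1} with $s_j=j/J$, and apply the contraction $T_{1-s_{j-1}}$ inside the $j$th term. We obtain
\[
\E\|(\tau_{\epsilon G}-T_{1/J})T_1u\|\le\m J^{-1/q}\|u\|\le\|u\|/6,\qquad u\in L^q.
\]
Let $\|g\|\le1$ and $F(y)=\tau_{\epsilon y}T_2g-\epsilon D_yT_{2+1/J}g$. Then
\[
\E F(G)=T_{2+1/J}g,\qquad F'(y)z=\epsilon(\tau_{\epsilon y}-T_{1/J})T_1D_zT_1g.
\]
Lemma \ref{tools}(i) yields $\epsilon\,\E\|D_GT_{2+1/J}g\|\le2+\frac\pi{12}\epsilon\gamma_0$. By dilation, the supremum of the left side over $g$ is at least $\epsilon\gamma_0/\sqrt3$. Since $\pi/12<1/\sqrt3$, we get $\gamma_0\lesssim1/\epsilon$.
\end{proof}

\begin{lemma}\label{gauss}
For all $d\ge1$ we have $\E\|D_G^dT_1g\|\lesssim_d\gamma^d\|g\|$.
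\end{lemma}

\begin{proof}
Let $b=\|\Delta T_1\|<\infty$, so that $\|\Delta T_t\|=b/t$. Since $T_u=\E\tau_{\sqrt{2u}G}$, we have $\|(T_u-I)T_1\|\le\sqrt{2u}\,\gamma$. The identity
\[
\eta\Delta T_2=(T_\eta-I)T_2-\int_0^\eta(T_u-I)T_1\,\Delta T_1\,du
\]
gives $b/2\le2/\eta+\sqrt{2\eta}\,\gamma b$. With $\eta=1/(32\gamma^2)$ we find $b\le256\gamma^2$.

The operator $\E D_G^d$ vanishes for odd $d$ and equals $(d-1)!!\,\Delta^{d/2}$ for even $d$. Hence $\|\E D_G^dT_1g\|\lesssim_d\gamma^d\|g\|$. By Lemma \ref{tools}(i),
\[
\E\|D_G^dT_1g-\E D_G^dT_1g\|\le\frac{\pi d}2\,\E\|D_G^{d-1}T_{1/2}D_{G'}T_{1/2}g\|.
\]
The claim follows by induction on $d$ and dilation.
\end{proof}

Lemma \ref{mixture} applies to seminorms, whereas $y\mapsto\|D_y^dh\|^{1/d}$ need not be convex. The next lemma restores convexity at the price of doubling the order.

\begin{lemma}\label{convexify}
Let $h=T_1g$ with $\|g\|\le1$. For each $d\ge1$ there is a seminorm $\nu_d$ on $\R^n$ such that
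\[
\|D_y^dh\|^{1/d}\lesssim_d\nu_d(y)\le\|D_y^{2d}h\|^{1/(2d)},\qquad y\in\R^n.
\]
\end{lemma}

\begin{proof}
The function $i^d\xi_1\cdots\xi_d/(1+\sum_j\xi_j^{2d})$ on $\R^d$ and all its derivatives are $O((1+|\xi|)^{-d})$, hence square integrable. It is therefore the Fourier transform of some $\omega\in L^1(\R^d)$, which is real. For Schwartz functions $\phi$ on $\R^d$,
\[
\partial_1\cdots\partial_d\phi=\omega*\Big(\phi+(-1)^d\sum_{j=1}^d\partial_j^{2d}\phi\Big).
\]
By a cut-off argument, this extends to all smooth $\phi$ that are bounded together with their derivatives. By duality it extends to vector-valued $\phi$ of this kind. Taking $\phi(u)=\tau_{u_1y_1+\dots+u_dy_d}h$, we obtain
\begin{equation}\label{mixed}
\|D_{y_1}\cdots D_{y_d}h\|\lesssim_d1+\sum_{j=1}^d\|D_{y_j}^{2d}h\|.
\end{equation}
Let $\nu_d$ be the Minkowski functional of the convex hull of $\{y:\|D_y^{2d}h\|\le1\}$, which is a symmetric neighbourhood of the origin. The upper bound for $\nu_d$ is immediate. If $y$ lies in the convex hull, then $D_y^dh$ is a convex combination of terms $D_{y_1}\cdots D_{y_d}h$ with $\|D_{y_j}^{2d}h\|\le1$. So $\|D_y^dh\|\lesssim_d1$ by \eqref{mixed}, and the lower bound follows by homogeneity.
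\end{proof}

\begin{prop}\label{smoothing}
Suppose that $L^p(\R^n;Y)$ has cotype $r$ with constant $c$. Then
\[
\Lambda_d\lesssim_d\big(p\,c\,r^2\gamma\,\psi(X)\big)^d,\qquad d\ge1.
\]
In particular, $\Lambda_d\lesssim_{d,p,Y}\psi(X)^d$ if $Y$ is $K$-convex.
\end{prop}

\begin{proof}
Let $h=T_1g$ with $\|g\|\le1$, and put $\vartheta=1/(4d)$. By Lemma \ref{convexify}, and \eqref{LK} with the orders $1<2d<4d-1$,
\[
\nu_d(y)\lesssim_d\|D_yh\|^\vartheta\|D_y^{4d-1}h\|^\vartheta\lesssim_d\|D_yh\|^\vartheta\,\nu_{4d-1}(y)^{1-\vartheta}.
\]
Let $Q_j$ be as in Lemma \ref{mixture}. The seminorm $y\mapsto\|D_yh\|$ has cotype $r$ with constant $c$, so Lemma \ref{cotype} gives
\[
\E\|D_{Q_j^{1/2}G}h\|\lesssim c^2r^22^{-j/r}\gamma.
\]
By \eqref{ideal} and Lemmata \ref{convexify} and \ref{gauss},
\[
\E\nu_{4d-1}(Q_j^{1/2}G)\le\E\nu_{4d-1}(G)\le\big(\E\|D_G^{8d-2}h\|\big)^{1/(8d-2)}\lesssim_d\gamma.
\]
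H\"older's inequality and Lemma \ref{mixture} now give
\[
\E\nu_d(X)\lesssim_d\psi(X)\,\gamma\sum_{j\ge0}\big(c^2r^22^{-j/r}\big)^\vartheta\lesssim_d\psi(X)\,\gamma\,c\,r^2.
\]
Finally, $\nn{D_X^dh}\lesssim_d(\E\nu_d(X)^{dp})^{1/p}\lesssim_d(p\,\E\nu_d(X))^d$ by Lemma \ref{tools}(iii). The last assertion follows from Lemma \ref{first}.
\end{proof}

\section{Besov Norms and Local Approximation Norms}\label{secbesov}

We prove the two inequalities of Theorem \ref{besov} separately, and then its converse part. Observe first that
\begin{equation}\label{global}
\cE_N(f,t)=\inf_P\nn{\tau_{tX}f-P(X)},
\end{equation}
where $P$ now runs over polynomials of degree at most $N$ with coefficients in $L^p$. Indeed, both sides are $1$-Lipschitz functionals of the map $x\mapsto f(x+tX)$ in $L^p(\R^n;L^p(\mathbb P;Y))$, and these functionals agree on simple functions.

The quantity $\cE_N(f,t)$ is a seminorm in $f$ and is nonincreasing in $N$. The choice $P=0$ and Taylor's formula give
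\begin{equation}\label{taylor}
\cE_N(f,t)\le\|f\|,\qquad\cE_{d-1}(f,t)\le t^d\nn{D_X^df}\quad\text{for }f\in W^{d,p}.
\end{equation}
As in \cite[Proposition 10]{HM}, we smooth $f$ with the operators
\[
U_v:=I-(I-T_v)^M=\sum_{j=1}^M(-1)^{j+1}\binom MjT_{jv}.
\]
The parameter $L$ in the next lemma will be used in Section \ref{secsobolev}.

\begin{lemma}\label{split}
Let $X$ be isotropic and log-concave, $M>s/2>0$, $d>s$ and $L\ge1$. Then
\begin{align*}
\big\|t^{-s}\|f-U_{t^2/L^2}f\|\big\|_*&\lesssim_{s,M}L^{-s}[f]_{B^{sM}_{pq}},\\
\big\|t^{d-s}\nn{D_X^dU_{L^2t^2}f}\big\|_*&\lesssim_{s,M,d}\Lambda_dL^{s-d}[f]_{B^{sM}_{pq}}.
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $[f]_{B^{sM}_{pq}}<\infty$ and, by a change of variables, that $L=1$. With $\sigma(u)=u_1+\dots+u_M$,
\[
f-U_vf=(-v)^M\int_{[0,1]^M}\Delta^MT_{v\sigma(u)}f\,du.
\]
For $R>1$, the difference $U_vf-U_{Rv}f$ is the same integral over $[0,R]^M\setminus[0,1]^M$, where $\sigma\ge1$. Also $\nn{D_X^dU_{Rv}f}\to0$ as $R\to\infty$, by \eqref{scale}. The map $\sigma$ sends Lebesgue measure on $[0,\infty)^M$ to $w^{M-1}dw/(M-1)!$. Hence, using \eqref{scale} again,
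\begin{align*}
\|f-U_{t^2}f\|&\le\int_0^Ma_M(t^2w)\,\frac{dw}w,\\
t^d\nn{D_X^dU_{t^2}f}&\lesssim_{M,d}\Lambda_d\int_1^\infty w^{-d/2}a_M(t^2w/2)\,\frac{dw}w.
\end{align*}
Since $\|t^{-s}a_M(t^2w)\|_*\le w^{s/2}[f]_{B^{sM}_{pq}}$ and $0<s<d$, Minkowski's inequality gives both claims.
\end{proof}

With $L=1$ and $d=N+1$, the lemma and \eqref{taylor} give
\[
[f]_{A^{sN}_{pq}(X)}\lesssim_{s,M,N}(1+\Lambda_{N+1})[f]_{B^{sM}_{pq}}.
\]
By Proposition \ref{smoothing} and Theorem \ref{KLS}, this is the assertion of Theorem \ref{besov} about general $X$. If $X$ is uniform on the Euclidean ball of radius $\sqrt{n+2}$, then $X$ is isotropic, $\psi(X)\lesssim1$ by \cite{Bo}, and
\[
[f]_{A^{sN}_{pq}(X)}=(n+2)^{s/2}[f]_{A^{sN}_{pq}}.
\]
So the following proposition completes the proof of \eqref{equiv}.

\begin{prop}
Let $Y$ be $K$-convex, and let $X$ be uniform on the Euclidean ball of radius $\sqrt{n+2}$. Then $[f]_{B^{sM}_{pq}}\lesssim_{s,M,N,p,Y}[f]_{A^{sN}_{pq}(X)}$ for all $f\in L^p$.
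\end{prop}

\begin{proof}
Implied constants may depend on $s,M,N,p,Y$. Let $d=N+1$, and let $w(u)=\sum_jc_ju^{d-2j}$ be the monic orthogonal polynomial of degree $d$ for the law of the coordinate $X_1$. Put $\kappa=\E w(X_1)^2>0$. As $n\to\infty$, the moments of $X_1$ tend to the Gaussian moments. Hence the $c_j$ and $1/\kappa$ are bounded in terms of $d$.

We use the classical fact that $w(X_1)$ is orthogonal to all polynomials of degree less than $d$ in $n$ variables. To verify it, note that the conditional expectation given $X_1$ of a monomial of degree $l$ in $X_2,\dots,X_n$ is zero for odd $l$, and is a multiple of $(n+2-X_1^2)^{l/2}$ for even $l$. By rotation invariance, the polynomial $W(y,\xi)=\sum_jc_j(y\cdot\xi)^{d-2j}|\xi|^{2j}$ satisfies
\begin{equation}\label{orth}
\E X^\alpha W(X,\xi)=0\quad(|\alpha|\le N),\qquad\E(X\cdot\xi)^dW(X,\xi)=\kappa|\xi|^{2d}.
\end{equation}

For a random element $F$ of $L^p$, put $\Pi F=\E\,W(X,\nabla)T_1F$. Proposition \ref{smoothing} and \eqref{scale}, applied in $L^{p'}(\R^n;Y^*)$, give
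\[
\E\|W(X,\nabla)T_1h\|_{L^{p'}}^{p'}\lesssim\|h\|_{L^{p'}}^{p'}.
\]
As this space norms $L^p$, we get $\|\Pi F\|\lesssim\nn F$. By \eqref{orth}, $\Pi$ annihilates the polynomials in \eqref{global}, and $\Pi D_X^dg=\kappa\Delta^dT_1g$. Applying $\Pi$ to the Taylor expansion of order $d$ of $\tau_{\epsilon X}g$, we find for $g\in W^{d+1,p}$ and $\epsilon>0$ that
\[
\|\Delta^dT_1g\|\lesssim\epsilon^{-d}\cE_N(g,\epsilon)+\epsilon\nn{D_X^{d+1}g}.
\]
Take $g=\Delta^MT_2f$. By \eqref{scale} and \eqref{global}, we have $\cE_N(g,\epsilon)\lesssim\cE_N(f,\epsilon)$ and $\nn{D_X^{d+1}g}\lesssim a_M(1)$. After a dilation,
\[
a_{M+d}(3t)\lesssim\epsilon^{-d}\cE_N(f,\epsilon\sqrt t)+\epsilon\,a_M(t),\qquad t>0.
\]
Together with \eqref{raise}, this yields
\[
[f]_{B^{sM}_{pq}}\lesssim[f]_{B^{s,M+d}_{pq}}\lesssim\epsilon^{s-d}[f]_{A^{sN}_{pq}(X)}+\epsilon\,[f]_{B^{sM}_{pq}}.
\]
If the Besov norm is finite, a small $\epsilon$ lets us absorb the last term. In general we apply this to $T_\delta f$, whose Besov norm is finite. We then use $\cE_N(T_\delta f,t)\le\cE_N(f,t)$ and Fatou's lemma as $\delta\to0$.
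\end{proof}

\begin{prop}
If \eqref{equiv} holds for one choice of the parameters with $s<1$, then $Y$ is $K$-convex.
\end{prop}

\begin{proof}
Suppose that $Y$ contains the spaces $\ell_1^m$ uniformly. By \eqref{raise},
\[
[f]_{B^{s1}_{pq}}\le Cn^{s/2}[f]_{A^{s0}_{pq}}
\]
for all $\ell_1^m$-valued $f$, with $C$ independent of $m$ and $n$. The same then holds for $L^1(\R^n)$-valued $f$: compose $f$ with finite-rank averaging projections that tend strongly to the identity, and use Fatou's lemma.

Let $k_t$ be the heat kernel, and let $\varphi\in C_c^\infty(\R^n)$ have norm one in $L^p(\R^n)$. Put
\[
f_R(x)=R^{-n/p}\varphi(x/R)\,k_1(x+\cdot)\in L^1(\R^n).
\]
Then $\|f_R\|=1$. Since $\|D_yk_1\|_{L^1}=|y|/\sqrt\pi$, we have $\|D_yf_R\|\le|y|$ for large $R$. Thus $[f_R]_{A^{s0}_{pq}}\lesssim_s1$ by \eqref{taylor}. On the other hand, as $R\to\infty$,
\[
\big|\,\|\Delta T_tf_R\|-\|\Delta k_{1+t}\|_{L^1}\big|\le\int|\Delta k_t(z)|\,\|\varphi(\cdot-z/R)-\varphi\|_{L^p}\,dz\to0,
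\]
and $\|\Delta k_u\|_{L^1}=\E\big||G|^2-n\big|/(2u)\asymp\sqrt n/u$. Fatou's lemma gives $\sqrt n\lesssim_sCn^{s/2}$ for all $n$, which is impossible.
\end{proof}

\section{Sobolev Spaces and Martingale Cotype}\label{secsobolev}

In this section $p=q\in[2,\infty)$, and we prove Theorem \ref{main}. For (a)$\Rightarrow$(b), we may assume that $X$ is isotropic. Indeed, replacing $(X,f)$ by $(S^{-1}X,f\circ S)$, for an invertible matrix $S$, multiplies both sides by $|\det S|^{-1/q}$. Put
\[
\Lambda:=\max\{1,\Lambda_1,\dots,\Lambda_{k+2}\}.
\]
We first prove a Besov estimate that loses a power of $\Lambda$. The loss is then reduced to a logarithm.

\begin{lemma}\label{WB}
Let $Y$ have martingale cotype $q$, and let $X$ be isotropic and log-concave. For $k\ge1$ and $f\in W^{k,q}$,
\[
[f]_{B^{kk}_{qq}}\lesssim_k\Lambda^{2k}\m\,\nn{D_X^kf}.
\]
\end{lemma}

\begin{proof}
Following \cite{HN,Xu20}, for $u\in L^q$ we write
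\[
\Delta^kT_tu=\sum_{j\ge-1}\Delta^kT_{2^jt}\,(T_{2^jt}-T_{3\cdot2^jt})u.
\]
By \eqref{scale}, $\|t^k\Delta^kT_{2^jt}\|\lesssim_k2^{-jk}\Lambda^k$. So \eqref{rota2} gives
\begin{equation}\label{LPS}
\big\|\,\|t^k\Delta^kT_tu\|\,\big\|_*\lesssim_k\Lambda^k\m\|u\|.
\end{equation}
Let $h=t^k\Delta^kT_tf$. For $0<\eta\le1$,
\[
\|D_y^2h\|\lesssim_k\eta\big(\|h\|+\|D_y^3h\|\big)+\eta^{-k}\|D_y^kh\|.
\]
This is trivial for $k=2$. Otherwise it follows from Young's inequality and \eqref{LK}, with the orders $1<2<3$ if $k=1$ and $0<2<k$ if $k\ge3$. Take $y=\sqrt tX$ and average. By \eqref{scale} and $\Delta=\E D_X^2$,
\[
a_{k+1}(t)\lesssim_k\eta\Lambda\,a_k(t/2)+\eta^{-k}t^{k/2}\nn{t^k\Delta^kT_tD_X^kf}.
\]
Now \eqref{raise}, and \eqref{LPS} with $u=D_X^kf$, give
\[
[f]_{B^{kk}_{qq}}\lesssim_k[f]_{B^{k,k+1}_{qq}}\lesssim_k\eta\Lambda[f]_{B^{kk}_{qq}}+\eta^{-k}\Lambda^k\m\,\nn{D_X^kf}.
\]
Choose $\eta$ to be a small multiple of $1/\Lambda$ and absorb the first term. As before, this is justified by first replacing $f$ with $T_\delta f$.
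\end{proof}

\begin{prop}\label{suff}
Under the assumptions of Lemma \ref{WB}, for all $N\ge k$,
\[
[f]_{A^{kN}_{qq}(X)}\lesssim_k\m\,\big(1+\log\min\{\psi(X)\m,\,n\}\big)^{1/q}\,\nn{D_X^kf}.
\]
\end{prop}

\begin{proof}
Define $U_v$ with $M=k$, and let $L>1$. At the scale $t$ we split
\[
f=(f-U_{t^2/L^2}f)+(U_{t^2/L^2}-U_{L^2t^2})f+U_{L^2t^2}f.
\]
Apply the first bound in \eqref{taylor} to the first term. Apply the second bound with $d=k$ to the middle term, and with $d=k+1$ to the last. This gives
\begin{align*}
t^{-k}\cE_N(f,t)\le{}&t^{-k}\|f-U_{t^2/L^2}f\|+\nn{(U_{t^2/L^2}-U_{L^2t^2})D_X^kf}\\
&+t\,\nn{D_X^{k+1}U_{L^2t^2}f}.
\end{align*}
By Lemma \ref{split}, the first and last terms have $\|\cdot\|_*$-norm $\lesssim_k\Lambda L^{-1}[f]_{B^{kk}_{qq}}$. The operator in the middle is a fixed linear combination of the differences $T_{jt^2/L^2}-T_{jL^2t^2}$, $1\le j\le k$. To these we apply \eqref{rota2} with $\alpha=L^4$. Using Lemma \ref{WB}, we obtain
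\[
[f]_{A^{kN}_{qq}(X)}\lesssim_k\m\,\big(\Lambda^{2k+1}L^{-1}+(\log L)^{1/q}\big)\nn{D_X^kf}.
\]
For $L=2\Lambda^{2k+1}$, the bracket is $\lesssim_k(1+\log\Lambda)^{1/q}$.

Proposition \ref{smoothing} with $r=q$ and $c=\m$, together with Lemma \ref{first}, shows that
\[
\Lambda\lesssim_k\big(q^3\m(6\m)^{q/2}\psi(X)\big)^{k+2}.
\]
Also $\Lambda\lesssim_k(q\sqrt n)^{k+2}$ by \eqref{trivial}. Hence $1+\log\Lambda\lesssim_kq\,(1+\log\min\{\psi(X)\m,n\})$. Since $q^{1/q}\le2$, the proof is complete.
\end{proof}

For the converse, we encode a bounded martingale in the $k$th derivative of a function with lacunary frequencies. Transference of this kind is a standard tool in the subject (cf.\ \cite{Xu98}). The last two steps of the proof are a classical stopping time argument and Pisier's renorming argument \cite{Pi75}; they are included in order to control the constant.

\begin{prop}\label{nec}
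If condition \emph{(c)} of Theorem \ref{main} holds, then $\m\lesssim_{k,N,X}C$.
\end{prop}

\begin{proof}
(i) \emph{Bounded dyadic martingales.} Let
\[
Z(\varepsilon)=\sum_{j=1}^J\varepsilon_jv_j(\varepsilon_1,\dots,\varepsilon_{j-1})
\]
satisfy $\|Z\|_Y\le1$ on $\{-1,1\}^J$. We claim that
\begin{equation}\label{bounded}
\sum_j\E\|v_j\|_Y^q\le C_1^q,\qquad\text{where }C_1\lesssim_{k,N,X}C.
\end{equation}
Extend each $v_j$ to be affine in every variable. Then $\|Z\|_Y\le1$ on $[-1,1]^J$.

Let $\rho_0(a)=\operatorname{sign}\sin(2\pi a)$, and let $R_0$ be a $1$-periodic function with $R_0^{(k)}=\rho_0$. Choose $u_0$ so that the density of $X$ is positive on some ball of radius $1/u_0$. For $a\in\R$ and $u\in[u_0,2u_0]$, the function $y\mapsto R_0(a+uy_1)$ is not a polynomial on that ball. By periodicity and compactness, there is $c_0=c_0(k,N,X)>0$ such that
\[
\E|R_0(a+uX_1)-P(X)|\ge2c_0
\]
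for all such $a,u$ and all real polynomials $P$ of degree at most $N$. Convolve $\rho_0$ and $R_0$ with a smooth probability density of small support, obtaining $\rho$ and $R$. Then $R^{(k)}=\rho$ and $|\rho|\le1$. We can arrange that $|R-R_0|\le c_0$, and that $\rho$ takes each of the values $\pm1$ on a subset of $[0,1]$ of measure at least $2^{-1-1/J}$.

Fix a smooth $0\le\varphi\le1$ supported in the unit ball, with $\varphi=1$ on $B(0,1/2)$. For a large integer $L$, define $f=\sum_{j=1}^Jf_j$, where
\[
f_j(x)=L^{-jk}R(L^jx_1)b_j(x),\qquad b_j(x)=\varphi(x)\,v_j\big(\rho(Lx_1),\dots,\rho(L^{j-1}x_1)\big).
\]
The constants in the $O$-terms below are independent of $L$, $x$, $y$ and $u$. The derivatives of order $l$ of $b_j$ are $O(L^{(j-1)l})$, and those of $f_j$ are $O(L^{j(l-k)})$. By Leibniz' rule,
\[
\partial_1^kf(x)=\varphi(x)Z\big(\rho(Lx_1),\dots,\rho(L^Jx_1)\big)+O(1/L),
\]
and all other derivatives of order $k$ are $O(1/L)$. So (c) gives $[f]_{A^{kN}_{qq}(X)}\le C+O(1/L)$.

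Let $t=uL^{-j}$ with $u\in[u_0,2u_0]$, and consider $L^{jk}f_i(x+ty)$ as a function of $y$. For $i>j$ it is $O(1/L)$. For $i<j$ it differs from its Taylor polynomial of degree $k$ by $O(|y|^{k+1}/L)$. For $i=j$ it equals $R(L^jx_1+uy_1)b_j(x)+O(|y|/L)$. Applying a functional that norms $b_j(x)$, we get
\[
t^{-k}\inf_{\deg P\le N}\E\|f(x+tX)-P(X)\|_Y\ge(2u_0)^{-k}c_0\|b_j(x)\|_Y-O(1/L).
\]
By trigonometric approximation and the Riemann--Lebesgue lemma,
\begin{align*}
\lim_{L\to\infty}\int\|b_j\|_Y^q\,dx&=\int\varphi^q\,dx\int_{[0,1]^{j-1}}\|v_j(\rho(a_1),\dots,\rho(a_{j-1}))\|_Y^q\,da\\
&\ge\tfrac12|B(0,1/2)|\,\E\|v_j\|_Y^q.
\end{align*}
The intervals $[u_0L^{-j},2u_0L^{-j}]$ are disjoint, and each has $dt/t$-measure $\log2$. Integrating over them and over $|x|\le1$, and letting $L\to\infty$, we obtain \eqref{bounded}.

(ii) \emph{All dyadic martingales.} Let $(Z_j)_{j=0}^J$ be a dyadic martingale with $Z_0=0$ and differences $d_j=\varepsilon_jv_j$. Put $Z^*=\max_j\|Z_j\|_Y$. For $i\in\mathbb Z$, let $\sigma_i$ be the first $j<J$ with $\|Z_j\|_Y+\|d_{j+1}\|_Y>2^i$, and let $\sigma_i=J$ if there is none. This is a stopping time, because $\|d_{j+1}\|_Y$ depends only on $\varepsilon_1,\dots,\varepsilon_j$. We have $\|Z_{\sigma_i}\|_Y\le2^i$, and $\sigma_i<J$ implies $3Z^*>2^i$.

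Conditionally on the signs up to time $\sigma_i$, we may apply \eqref{bounded} to $Z_{\sigma_{i+1}}-Z_{\sigma_i}$, which is bounded by $3\cdot2^i$. Every $j$ with $d_j\ne0$ lies in one of the intervals $(\sigma_i,\sigma_{i+1}]$. Therefore, by Doob's inequality in the last step,
\begin{align*}
\sum_j\E\|d_j\|_Y^q&\le\sum_i(3C_12^i)^q\,\mathbb P(3Z^*>2^i)\\
&\le2(9C_1)^q\,\E(Z^*)^q\le(36C_1)^q\,\E\|Z_J\|_Y^q.
\end{align*}
For an arbitrary starting point $Z_0\in Y$, the same bound holds with $C_2=72C_1$ in place of $36C_1$.

(iii) \emph{General martingales.} Let $\Phi(z)$ be the infimum of $\E\|Z_J\|_Y^q-C_2^{-q}\sum_j\E\|d_j\|_Y^q$ over finite dyadic martingales starting at $z$. Then $0\le\Phi(z)\le\|z\|_Y^q$. Joining two martingales by an initial sign shows that
\[
\Phi\Big(\frac{z+z'}2\Big)+(2C_2)^{-q}\|z-z'\|_Y^q\le\frac{\Phi(z)+\Phi(z')}2.
\]
In particular, $\Phi$ is convex and continuous. For any $q$-integrable martingale, take $z=Z_j$ and $z'=Z_{j+1}$. Jensen's inequality gives
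\[
2(2C_2)^{-q}\,\E\|Z_{j+1}-Z_j\|_Y^q\le\E\Phi(Z_{j+1})-\E\Phi(Z_j).
\]
Summing over $j$ yields $\m\le2C_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{suff} and Theorem \ref{KLS} give (a)$\Rightarrow$(b) and the upper bound for $\mathfrak a$. If (b) holds, then (c) holds with $n=1$, $X$ uniform on $[-1,1]$ and $C=2\mathfrak a$. Proposition \ref{nec} gives (c)$\Rightarrow$(a) and, for this choice of $X$, the lower bound for $\mathfrak a$.
\end{proof}

As an application, Lipschitz maps are close to affine maps in $L^q$ on balls whose radius is only polynomially small in $n$. The constant of a Dorronsoro estimate enters this radius exponentially, so the estimates of \cite{HN} give a radius that is exponentially small in a power of $n$.

\begin{cor}\label{local}
Let $Y$ have martingale cotype $q$, and let $\mathfrak a\lesssim\m(1+\log\m)^{1/q}$ be the constant of Theorem \ref{main} for $k=N=1$. Let $B$ be the unit ball of a norm $|\cdot|_B$ on $\R^n$, let $f:B\to Y$ be $1$-Lipschitz for this norm, and let $0<\epsilon\le1$. Then there is a ball $x+tB\subset B$ such that
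\[
t\ge\frac\epsilon{16n^2}\,e^{-2(6\mathfrak a/\epsilon)^q},\qquad\inf_{\deg P\le1}\Big(\frac1{|tB|}\int_{x+tB}\|f-P\|_Y^q\Big)^{1/q}\le\epsilon t.
\]
\end{cor}

\begin{proof}
Since $Y$ is reflexive, Lipschitz maps into $Y$ have bounded weak derivatives. Let $X$ be uniform on $B$, let $\delta=1/(8n)$, and define $g(x)=\E f(x+\delta X)$ on $(1-\delta)B$. Then $g$ is $1$-Lipschitz and $\|f-g\|_Y\le\delta$. The symmetric difference of $\delta B$ and $z+\delta B$ has measure at most $2n|z|_B|\delta B|/\delta$. Hence $D_yg$ is $16n^2$-Lipschitz for $y\in B$. For $x\in(1-3\delta)B$, $y\in B$ and $t\le t_0:=\epsilon/(16n^2)$, it follows that
\[
\|g(x+ty)-g(x)-tD_yg(x)\|_Y\le8n^2t^2\le\epsilon t/2.
\]
Let $0\le\chi\le1$ be $\delta^{-1}$-Lipschitz, equal to $1$ on $(1-2\delta)B$ and to $0$ outside $(1-\delta)B$. Then $F=\chi(f-g)$ is $3$-Lipschitz, and Theorem \ref{main} gives $[F]^q_{A^{11}_{qq}(X)}\le(3\mathfrak a)^q|B|$.

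Consider the pairs $(x,t)$ with $x\in(1-3\delta)B$ and $t_0e^{-2(6\mathfrak a/\epsilon)^q}\le t\le t_0$. Since $(1-3\delta)^n\ge5/8$, they form a set of $dx\,dt/t$-measure greater than $(6\mathfrak a/\epsilon)^q|B|$. So for one such pair, the normalized $L^q$ distance from $F$ to the affine maps on $x+tB$ is at most $\epsilon t/2$. On this ball $f=F+g$, and the claim follows.
\end{proof}

\begin{remark}
We do not know whether the factor $(1+\log\m)^{1/q}$ in Theorem \ref{main} can be removed. We also leave open whether the bound for general $X$ in Theorem \ref{besov} can be reversed uniformly in $n$. Corollary \ref{local} concerns approximation in $L^q$. It does not change the form $\exp(-\epsilon^{-cn})$ of the bound for uniform approximation in \cite[Theorem 2]{HN}.
\end{remark}

\end{document}
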